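\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\cork}{\mathrm{cork}}
\newcommand{\nrk}{\mathrm{ncrk}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tp}{^{\mathrm T}}

\begin{document}

\title{Edmonds' problem inside tensor blow-ups,\\ and the failure of regularity over small fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tensor blow-ups of a space $\cB$ of $n\times n$ matrices lead from Edmonds' problem to its non-commutative version. Computing the rank of the $d$th blow-up is Edmonds' problem when $d=1$, and takes deterministic polynomial time over large fields when $d\ge n$. We study the range in between, and prove the following.
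\begin{itemize}
\item For every $d\le n^{1/2-\varepsilon}$, deciding whether the $d$th blow-up contains a nonsingular matrix is equivalent to symbolic determinant identity testing. Over a fixed finite field it is NP-complete.
\item The regularity lemma, which says that the rank of the $d$th blow-up is divisible by $d$, fails over every finite field $\F_q$ and for every $d\ge2$, already with $n=O(qd^2)$. This answers a question of Ivanyos, Qiao and Subrahmanyam.
\item Computing the rank of a blow-up by $d\times(d+1)$ matrices is as hard as Edmonds' problem for $d$ up to $n^{1-\varepsilon}$. For blow-ups by symmetric matrices this holds for every odd $d$, however large.
\item Recognizing rank-$1$ spanned matrix spaces is equivalent to solving polynomial systems over the ground field. This confirms a belief of the same authors.
\end{itemize}
\end{abstract}

\section{Introduction}

\subsection{Edmonds' problem and blow-ups}

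Let $\cB=\langle B_1,\dots,B_m\rangle$ be a linear subspace of $M(n,\F)$. Edmonds' problem \cite{Edm} asks for $\rk(\cB)$, the largest rank of a matrix in $\cB$. We call $\cB$ \emph{nonsingular} if $\rk(\cB)=n$. Deciding this is the symbolic determinant identity testing (SDIT) problem. Over $\Q$ it has an efficient randomized algorithm, and an efficient deterministic one would imply circuit lower bounds \cite{KI}. Over a fixed finite field it is NP-complete \cite{BFS}.

The $d$th \emph{blow-up} of $\cB$ is
\[
\cB^{[d]}=\Big\{\sum_i B_i\otimes X_i \;:\; X_i\in M(d,\F)\Big\}.
\]
As $d$ grows, $\rk(\cB^{[d]})/d$ reaches the non-commutative rank $\nrk(\cB)$, which is the rank of $\sum_i x_iB_i$ over the free skew field. Ivanyos, Qiao and Subrahmanyam \cite{IQS1} made blow-ups into an algorithmic tool. Their approach rests on the \emph{regularity lemma}: if $\F$ is large enough, then $d$ divides $\rk(\cB^{[d]})$. They asked whether the assumption on $\F$ can be dropped.

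\subsection{Matrix semi-invariants}

Let $\F$ be infinite. Matrix semi-invariants are the polynomials in $(B_1,\dots,B_m)$ that are unchanged under simultaneous left and right multiplication by matrices of determinant one. They occur only in degrees $dn$, and those of degree $dn$ are spanned by the functions $\det(\sum_iB_i\otimes X_i)$ with $X_i\in M(d,\F)$ \cite{DW,DZ,SV}. So $\cB^{[d]}$ is nonsingular exactly when some semi-invariant of degree $dn$ is nonzero at the tuple. One can now decide efficiently whether this happens for some $d\ge1$. It is natural to ask the same about a prescribed $d$, or about the least such $d$.

\subsection{Our results}

Our main theorem places an arbitrary instance of the commutative problem inside a prescribed blow-up. The corank of a space of square matrices is their size minus the rank of the space.

\begin{theorem}\label{thm:main}
Let $\F$ be any field, let $\cA=\langle A_1,\dots,A_m\rangle\le M(N,\F)$ with all $A_k\neq0$, and put $\rho=\sum_k\rk(A_k)$. For every $d\ge1$ one can construct, using $\poly(N,m,d)$ field operations, a space $\cB\le M(n,\F)$ with $n\le 6(d+1)^2(N+\rho)$ and the following properties.
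\begin{enumerate}
\item $\cB^{[e]}$ is singular for $1\le e<d$.
\item $\cB^{[d]}$ is nonsingular if and only if $\cA$ is. If $\F$ is infinite, then $\cork(\cB^{[d]})=d\cdot\cork(\cA)$.
\item If $\F$ is infinite, then $\cB^{[e]}$ is nonsingular for all $e>d$.
\end{enumerate}
Over $\Q$ the construction has polynomial bit complexity.
\end{theorem}

\begin{corollary}\label{cor:hard}
Fix $\varepsilon>0$, and let $d(n)\le n^{1/2-\varepsilon}$ be a positive integer computable in time $\poly(n)$. Consider the problem of deciding, given $\cB\le M(n,\F)$, whether $\cB^{[d(n)]}$ is nonsingular. Over $\Q$ it is equivalent to SDIT under polynomial-time many-one reductions. Over a fixed finite field it is NP-complete.

Furthermore, it is SDIT-hard to find the least positive degree of a semi-invariant that is nonzero at a given rational tuple. This holds even under the promise that the degree is $d(n)\cdot n$ or $(d(n)+1)\cdot n$.
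\end{corollary}

The same construction answers the question about small fields.

\begin{theorem}\label{thm:reg}
For every prime power $q$, every $d\ge2$, and every $n\ge(q-1)(2(d+1)^2+1)+2$, there is $\cB\le M(n,\F_q)$ with $\rk(\cB^{[d]})=nd-1$.
\end{theorem}

Known results imply that regularity does hold if $q>n$, and also for all $d$ above a bound of order $n\log n$; see Proposition~\ref{prop:pos}. So for each fixed $d\ge2$, the field size required for regularity is $\Theta(n)$. For each fixed field, failures continue up to blow-ups of size $\Omega(\sqrt n)$.

Next we change the shape of the substituted matrices. Write $\cB^{[d,d+1]}$ for the space of all $\sum_iB_i\otimes X_i$ with $X_i$ of size $d\times(d+1)$. Write $\cB^{[d]}_{\mathrm{sym}}$ for the space obtained from symmetric $d\times d$ matrices $X_i$. The second is the natural blow-up of a skew-symmetric space, such as the one given by a Tutte matrix, because it is again skew-symmetric.

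\begin{theorem}\label{thm:other}
Let $\F$ be infinite and let $\cA\le M(N,\F)$.
\begin{enumerate}
\item For every $d\ge2$ one can efficiently construct $\cB\le M(N(d+1),\F)$ with
\[
\rk(\cB^{[d,d+1]})=N(d^2+d-1)+\rk(\cA).
\]
\item One can efficiently construct a skew-symmetric space $\cB\le M(12N,\F)$ such that, for all odd $d$,
\[
\rk(\cB^{[d]}_{\mathrm{sym}})=4N(3d-1)+2\,\rk(\cA).
\]
\end{enumerate}
\end{theorem}

Our last result concerns spaces spanned by matrices of rank one. For these, Edmonds' problem can be solved in deterministic polynomial time without knowing the rank-$1$ generators \cite{Gur,IKQS}. The authors of \cite{IQS1} expected the generators themselves to be hard to find.

\begin{theorem}\label{thm:one}
Over any field $\F$, deciding whether a matrix space is rank-$1$ spanned is polynomial-time equivalent to deciding whether a system of polynomial equations has a solution in $\F$. In particular it is NP-hard, and so is finding rank-$1$ generators when they exist.
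\end{theorem}

All of these are negative results. They show where blow-ups stop simplifying the commutative problem, and they fall short of the main goal of the subject, which is to derandomize that problem. We obtain no new algorithm for SDIT, nor a deterministic NC algorithm for its special case of matching in general graphs.

\subsection{More previous works}

\paragraph{The non-commutative rank.}
Deterministic polynomial-time algorithms were given by Garg, Gurvits, Oliveira and Wigderson \cite{GGOW} and by Ivanyos, Qiao and Subrahmanyam \cite{IQS2}. Derksen and Makam \cite{DM1} showed that blow-ups of size $n-1$ suffice. In 2026, Chatterjee, Ghosh, Gurjar, Raj and Thierauf \cite{CGGRT} placed the problem, and with it bipartite matching, in NC. Polynomial-size hitting sets over $\Q$ are constructed in \cite{OAI}. By Theorem~\ref{thm:other}(2), an analogue of these algorithms that computes the exact rank of odd symmetric blow-ups, for all skew-symmetric spaces, would derandomize SDIT. The theorem does not rule out such an algorithm for Tutte matrices alone.

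\paragraph{Small blow-ups.}
Derksen and Makam \cite{DM1} also showed that blow-ups of size $\Omega(\sqrt n)$ can be necessary. Their example linearizes a block matrix which is singular in small dimensions by the Cayley--Hamilton theorem. Section~\ref{sec:gadget} starts from their idea. What we add is its use in the critical dimension, where the block matrix produces an arbitrary scalar, together with explicit points which make this work over every field. In \cite{DM2} they gave another proof of regularity over large fields, and showed that $\rk(\cB^{[d]})/d$ need not be monotone.

\paragraph{Tensor rank.}
Shitov \cite{Shi}, and Schaefer and \v Stefankovi\v c \cite{SS}, proved that computing tensor rank is equivalent to solving polynomial systems. Theorem~\ref{thm:one} concerns the extreme case, in which one asks whether the rank equals the number of independent slices. The use of auxiliary rank-$1$ slices is familiar from those reductions.

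\paragraph{Organization.}
Section~\ref{sec:prel} has the preliminaries. Section~\ref{sec:gadget} builds a pencil that computes a scalar. Section~\ref{sec:blow} uses it to prove Theorem~\ref{thm:main}, Corollary~\ref{cor:hard} and Theorem~\ref{thm:reg}. Sections~\ref{sec:other} and~\ref{sec:one} prove Theorems~\ref{thm:other} and~\ref{thm:one}.

\section{Preliminaries}\label{sec:prel}

\subsection{Pencils}

A \emph{pencil} of size $s$ is an expression $L=L_0+\sum_{i\ge1}x_iL_i$ with $L_i\in M(s,\F)$. Its value at a tuple of $e\times e$ matrices is $L(X)=L_0\otimes I+\sum_{i\ge1}L_i\otimes X_i$.

We often specify a pencil by the system $L(X)v=0$. This system has $s$ equations in $s$ unknown vectors from $\F^e$, and its coefficients are affine in the $X_i$. Its form does not depend on $e$.

Let $\cB_L\le M(s+1,\F)$ be spanned by $L_0\oplus(1)$ and the matrices $L_i\oplus(0)$ for $i\ge1$.

\begin{lemma}\label{lem:hom}
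The space $\cB_L^{[e]}$ is nonsingular if and only if $L(X)$ is nonsingular for some tuple $X$ from $M(e,\F)$. Moreover $\cork(\cB_L^{[e]})\le\min_X\cork(L(X))$, with equality if $\F$ is infinite.
\end{lemma}

\begin{proof}
The elements of $\cB_L^{[e]}$ are the matrices $(\sum_{i\ge0}L_i\otimes X_i)\oplus X_0$. If $X_0$ is singular, so is this matrix. Otherwise its corank equals that of $L(X_0^{-1}X_1,X_0^{-1}X_2,\dots)$. Over an infinite field the maximum rank is attained on a nonempty Zariski open set, hence at some point with $X_0$ invertible.
\end{proof}

Replacing $L$ by $L\oplus(1)$ changes no corank of $L(X)$. We use this to pad our spaces to any larger size.

\subsection{Blow-ups over large fields}

\begin{fact}[\cite{IQS1,IQS2,DM1}]\label{fact}
Let $\F$ be algebraically closed and $\cB\le M(n,\F)$. Then $\rk(\cB^{[d]})$ is divisible by $d$ and is at most $d\cdot\nrk(\cB)$. It equals $d\cdot\nrk(\cB)$ for all $d\ge n$.
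\end{fact}

The last assertion is proved in \cite{DM1} for full non-commutative rank. The general case follows by passing to a largest submatrix that is invertible over the free skew field. We need Fact~\ref{fact} only for Proposition~\ref{prop:pos}.

\section{A pencil that computes a scalar}\label{sec:gadget}

\subsection{A block Vandermonde matrix}

For $X,Y\in M(e,\F)$ and $r\ge1$, let $V_r(X,Y)$ be the $re\times re$ matrix of the system
\begin{equation}\label{eq:V}
\sum_{i=0}^{r-1}X^iY^jv_i=0\qquad(0\le j<r)
\end{equation}
in the unknowns $v_0,\dots,v_{r-1}\in\F^e$. We number coordinates from $0$, and write $v_{i,k}$ for the $k$th coordinate of $v_i$.

For $t\in\F$, let $S_t\in M(e,\F)$ act on the standard basis by $b_k\mapsto b_{k+1}$ for $k<e-1$, and $b_{e-1}\mapsto tb_0$. Its characteristic polynomial is $x^e-t$.

\begin{lemma}\label{lem:V}
\begin{enumerate}
\item If $e<r$, then $V_r(X,Y)$ is singular for all $X,Y$.
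\item If $e\ge r$ and $\F$ is infinite, then $V_r(X,S_1)$ is invertible for every diagonal $X$ with distinct diagonal entries.
\item Let $e=r$ and let $\F$ be arbitrary. Then $V_r(S_t,S_1)$ is invertible for $t\ne1$, and $V_r(S_1,S_0)$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The characteristic polynomial $\sum_ic_ix^i$ of $X$ has degree at most $r-1$. By the Cayley--Hamilton theorem, $v_i=c_iw$ solves \eqref{eq:V} for every $w\in\F^e$.

In the remaining parts, subscripts of coordinates are read modulo $e$.

(2) Let $X=\mathrm{diag}(\lambda_0,\dots,\lambda_{e-1})$ and fix $k$. Coordinate $k+j$ of the $j$th equation is $\sum_i\lambda_{k+j}^iv_{i,k}=0$. For $0\le j<r$ these form a Vandermonde system with distinct nodes. So $v_{i,k}=0$ for all $i$.

(3) First take $(X,Y)=(S_t,S_1)$. Fix $s$ and put $a_i=v_{i,s-i}$. For $0\le p<e$, choose $j\equiv p-s\pmod e$. Coordinate $p$ of the $j$th equation is
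\[
\sum_{i\le p}a_i+t\sum_{i>p}a_i=0.
\]
Subtracting consecutive equations gives $(1-t)a_p=0$ for $p\ge1$. The equation for $p=0$ then gives $a_0=0$. As $s$ was arbitrary, all $v_i$ vanish.

Now take $(X,Y)=(S_1,S_0)$. The matrix $X^iY^j$ sends $b_k$ to $b_{i+j+k}$ if $k\le e-1-j$, and to zero otherwise. Fix $s$ and put $a_k=v_{(s-k)\bmod e,\,k}$. Coordinate $s+j$ of the $j$th equation is $\sum_{k\le e-1-j}a_k=0$. So every initial sum of the $a_k$ vanishes, and hence every $a_k$ does.
\end{proof}

\subsection{Linearization}

Fix $d\ge1$ and put $g=2(d+1)^2$. The \emph{gadget} in the variables $(X,Y)$ with \emph{input} $w$ is the following system in the $g$ unknown vectors $u_{i,j},h_{i,j}$, where $0\le i,j\le d$:
\begin{align*}
u_{d,0}&=w,\\
u_{i,j}&=Yu_{i,j-1} &&(0\le i\le d,\ 1\le j\le d),\\
h_{d,j}&=u_{d,j} &&(0\le j\le d),\\
h_{i,j}&=u_{i,j}+Xh_{i+1,j} &&(0\le i<d,\ 0\le j\le d),\\
h_{0,j}&=0 &&(0\le j<d).
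\end{align*}
There are $1+d(d+1)+(d+1)^2+d=g$ equations. So the gadget with input $0$ is a pencil $\Gamma$ of size $g$. The \emph{first output} of the gadget is $-u_{0,0}$, and the \emph{second output} is $h_{0,d}$.

Call $(X,Y)$ \emph{good} if $\Gamma(X,Y)$ is invertible. For a good pair, every input determines a unique solution. We write its two outputs as $Z(X,Y)w$ and $E(X,Y)w$, where $Z(X,Y)$ and $E(X,Y)$ are $e\times e$ matrices.

\begin{lemma}\label{lem:gadget}
Consider pairs $X,Y\in M(e,\F)$.
\begin{enumerate}
\item If $e<d$, no pair is good.
\item Let $e=d$, and let $z(X)=(-1)^{d+1}\det X$. For every pair and every input $w$, the gadget has a solution with outputs $z(X)w$ and $0$. In particular, a good pair has $Z(X,Y)=z(X)I$ and $E(X,Y)=0$.
\item If $e=d$, then for every $t\in\F$ there is a good pair with $X=S_t$, and $z(S_t)=t$.
\item If $e>d$ and $\F$ is infinite, there is a good pair for which $E(X,Y)$ is invertible.
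\end{enumerate}
\end{lemma}

\begin{proof}
Put $v_i=u_{i,0}$. The three middle lines of the gadget express all unknowns in terms of $v_0,\dots,v_d$. By Horner's rule they give
\[
h_{0,j}=\sum_{i=0}^dX^iY^jv_i .
\]
Hence $(X,Y)$ is good if and only if $V_d(X,Y)$ is invertible. Statements (1) and (3) now follow from Lemma~\ref{lem:V}(1) and~(3).

For (2), let $\sum_{i\le d}c_ix^i$ be the characteristic polynomial of $X$, so that $c_d=1$ and $-c_0=z(X)$. Take $v_i=c_iw$. By the Cayley--Hamilton theorem, $h_{0,j}=0$ for all $j\le d$.

For (4), Lemma~\ref{lem:V}(2) gives a pair for which both $V_d$ and $V_{d+1}$ are invertible. This pair is good. If $E(X,Y)w=0$, then the corresponding $(v_0,\dots,v_d)$ lies in the kernel of $V_{d+1}(X,Y)$. Therefore $w=v_d=0$.
\end{proof}

\section{Square blow-ups}\label{sec:blow}

\subsection{Embedding the commutative problem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
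By Gaussian elimination, write $A_k=\sum_{\alpha\in J_k}p_\alpha q_\alpha\tp$ with $p_\alpha,q_\alpha\in\F^N$. Here the index sets $J_k$ are disjoint and $|J_k|=\rk(A_k)$.

We use the variables $X_k,Y_k$ for $0\le k\le m$, and one more variable $W$. Start with unknown vectors $y_1,\dots,y_N$. Add the following gadgets, each with its own unknowns.
\begin{itemize}
\item For $1\le k\le m$ and $\alpha\in J_k$, add a gadget in $(X_k,Y_k)$ with input $\sum_\ell(q_\alpha)_\ell\, y_\ell$. Call its first output $o_\alpha$.
\item For $1\le\ell\le N$, add a gadget in $(X_0,Y_0)$ with input $y_\ell$. Call its second output $o'_\ell$.
\end{itemize}
Finally add the $N$ equations
\[
\sum_\alpha(p_\alpha)_\ell\,o_\alpha+Wo'_\ell=0\qquad(1\le\ell\le N).
\]
This defines a pencil $L'$ of size $N+g(\rho+N)$. Put
\[
L=L'\oplus\bigoplus_{k=0}^m\Gamma(X_k,Y_k),\qquad \cB=\cB_L .
\]
Since $m\le\rho$, the matrices in $\cB$ have size
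\[
n=N+g(\rho+N)+g(m+1)+1\le 3g(N+\rho)=6(d+1)^2(N+\rho).
\]

Call a point good if all its pairs $(X_k,Y_k)$ are good. At any other point $L$ is singular. At a good point, the unknowns of the gadgets are determined by $y$. Eliminating them shows that $L$ has the same corank as
\begin{equation}\label{eq:schur}
\sum_{k=1}^mA_k\otimes Z(X_k,Y_k)+I_N\otimes W E(X_0,Y_0).
\end{equation}

If $e<d$, there is no good point. If $e=d$, then by Lemma~\ref{lem:gadget}(2) the matrix \eqref{eq:schur} equals
\[
\Big(\sum_kz(X_k)A_k\Big)\otimes I_d .
\]
By Lemma~\ref{lem:gadget}(3), the first factor ranges over all of $\cA$. So the least corank of $L$ at a good point is $d\cdot\cork(\cA)$. When $\F$ is infinite, the good points form a nonempty Zariski open set, so this is also the least corank over all points. With Lemma~\ref{lem:hom}, this proves (1) and (2).

If $e>d$ and $\F$ is infinite, take every pair as in Lemma~\ref{lem:gadget}(4), and put $W=\lambda E(X_0,Y_0)^{-1}$. Then \eqref{eq:schur} is a fixed matrix plus $\lambda I$. It is invertible for all but finitely many $\lambda$, which proves (3).
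\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hard}]
A blow-up of the stated size is itself a matrix space of polynomial size. So the problem reduces to SDIT, and lies in NP over a finite field.

Conversely, given $\cA$, choose $n=\poly(N+\rho)$ with $n^{2\varepsilon}\ge24(N+\rho)$, and put $d=d(n)$. Then
\[
6(d+1)^2(N+\rho)\le24\,n^{1-2\varepsilon}(N+\rho)\le n .
\]
Apply Theorem~\ref{thm:main} and pad to size $n$. Part (2) of the theorem gives the reduction, and NP-hardness follows from \cite{BFS}. Over $\Q$, parts (1)--(3) show that the least positive degree of a nonvanishing semi-invariant is $dn$ if $\cA$ is nonsingular, and $(d+1)n$ otherwise.
\end{proof}

\subsection{Regularity over small fields}

Over $\F_q$ the determinant of $X$ has only $q-1$ possible nonzero values. We use one gadget to exclude each of them. This forces $X$ to be singular, and a singular $X$ need only lose one unit of rank.

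\begin{proof}[Proof of Theorem~\ref{thm:reg}]
For $a\in\F_q\setminus\{0\}$, define a pencil $P_a$ of size $g+1$ as follows. Take the gadget in $(X,Y)$, regard its input $w$ as one more unknown, and add the equation $-u_{0,0}=aw$. Let
\[
L=(X)\oplus\bigoplus_{a\ne0}P_a(X,Y),\qquad\cB=\cB_L .
\]
The matrices in $\cB$ have size $(q-1)(g+1)+2$, which we pad to $n$.

Take any $X,Y\in M(d,\F_q)$. If $z(X)=0$, then the summand $X$ is singular. If $z(X)=a\ne0$, then by Lemma~\ref{lem:gadget}(2) every $w$ extends to a vector in the kernel of $P_a(X,Y)$. So $L(X,Y)$ is always singular. By Lemma~\ref{lem:hom}, $\rk(\cB^{[d]})\le nd-1$.

Now take a good pair with $X=S_0$. Its first output is $0$ for every input. A vector in the kernel of $P_a(X,Y)$ therefore has $aw=0$. Hence $w=0$, and since the pair is good, the whole vector is zero. So every $P_a(X,Y)$ is invertible, while $S_0$ has corank one. By Lemma~\ref{lem:hom}, $\rk(\cB^{[d]})\ge nd-1$.
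\end{proof}

For comparison, we record what follows from Fact~\ref{fact}. The passage through extension fields is the one used in \cite{IQS2}.

\begin{proposition}\label{prop:pos}
Let $\cB\le M(n,\F_q)$, and let $f$ be the least positive integer with $q^f>n$. If $q>n$, or if $d\ge(2f+1)n+f^2$, then $d$ divides $\rk(\cB^{[d]})$.
\end{proposition}

\begin{proof}
An entry of $X_i$ occurs in at most $n$ rows of $\sum_iB_i\otimes X_i$. So every minor has degree at most $n$ in each variable. Over a field with more than $n$ elements, such a polynomial vanishes everywhere only if it is zero. Over such a field, every blow-up thus has the same rank as over the algebraic closure. By Fact~\ref{fact}, this settles the case $q>n$.

In the second case, write $d=af+b(f+1)$ with integers $a,b\ge n$. Let $r$ be the non-commutative rank of $\cB$ over the algebraic closure. By the first paragraph and Fact~\ref{fact}, the $a$th blow-up over $\F_{q^f}$ has rank $ar$. Embedding $\F_{q^f}$ in $M(f,\F_q)$ gives a matrix of rank $afr$ in $\cB^{[af]}$. In the same way, $\cB^{[b(f+1)]}$ contains a matrix of rank $b(f+1)r$. Their direct sum has rank $dr$, which is the largest possible.
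\end{proof}

\section{Rectangular and symmetric blow-ups}\label{sec:other}

In these two settings a kernel can have dimension one. This gives a cheaper source of scalars.

\begin{lemma}\label{lem:couple}
Let $P$ be a matrix whose left kernel is the line spanned by $\lambda\tp$. Let $Q$ be a matrix whose right kernel is the line spanned by $\kappa$. For $A_k\in M(N,\F)$ and matrices $W_k$ of compatible size,
\begin{equation}\label{eq:couple}
\rk\begin{pmatrix}I_N\otimes P&\sum_kA_k\otimes W_k\\0&I_N\otimes Q\end{pmatrix}
=N\big(\rk(P)+\rk(Q)\big)+\rk\Big(\sum_k(\lambda\tp W_k\kappa)A_k\Big).
\end{equation}
\end{lemma}

\begin{proof}
The rank of a block triangular matrix is the sum of the ranks of the two diagonal blocks, plus the rank of the map induced by the upper right block from the kernel of the lower diagonal block to the cokernel of the upper one. Here that map is $(I_N\otimes\lambda\tp)(\sum_kA_k\otimes W_k)(I_N\otimes\kappa)$.
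\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
Let $\cA=\langle A_1,\dots,A_m\rangle$. In both parts, $P$, $Q$ and $W_k$ will be evaluations of matrices of linear forms, and each $W_k$ will have its own variables. Since $\F$ is infinite, we may maximize the left side of \eqref{eq:couple} over the open set on which $P$ and $Q$ have maximum rank.

(1) Here all variables stand for $d\times(d+1)$ matrices. Let $Q=(X)$. Its maximum rank is $d$, and its kernel is then a line.

Let $P$ be the $d\times(d-1)$ block matrix of the system
\[
Xv_1=0,\qquad Xv_{j+1}=Yv_j\quad(1\le j\le d-2),\qquad Yv_{d-1}=0 .
\]
It has $d^2$ rows and $d^2-1$ columns. Take $X=(I_d\mid0)$ and $Y=(0\mid I_d)$, and number the coordinates of $v_j$ from $0$ to $d$. The middle equations say that $v_{j,i}$ depends only on $j+i$. The first equation makes it zero when $j+i\le d$, and the last makes it zero when $j+i\ge d$. So the maximum rank of $P$ is $d^2-1$, and its left kernel is then a line.

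Let $W_k$ be a column of $d$ new variables. Its evaluation is an arbitrary $d^2\times(d+1)$ matrix, so the scalars $\lambda\tp W_k\kappa$ take arbitrary independent values. The maximum of \eqref{eq:couple} is therefore $N(d^2+d-1)+\rk(\cA)$. The underlying matrix of linear forms has $N(d+1)$ rows and $Nd$ columns. Append $N$ zero columns, and let $\cB$ be the span of its coefficient matrices.

(2) Now all variables stand for symmetric $d\times d$ matrices, with $d$ odd. Let
\[
P=Q=\begin{pmatrix}0&X_3&-X_2\\-X_3&0&X_1\\X_2&-X_1&0\end{pmatrix}.
\]
This is an alternating matrix of odd size $3d$, so it is singular. When $X_3=I$, its kernel is isomorphic to that of $X_2X_1-X_1X_2$. If $X_1$ is diagonal with distinct entries, this commutator ranges over all alternating matrices as $X_2$ ranges over the symmetric ones. Hence the maximum rank of $P$ is $3d-1$, and both kernels are then lines.

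Let $W_k$ be a single new variable. For nonzero $\lambda$ and $\kappa$, the linear form $W\mapsto\lambda\tp W\kappa$ is nonzero on symmetric matrices: take $W=uu\tp$ with $u\tp\lambda\ne0$ and $u\tp\kappa\ne0$. So the maximum of \eqref{eq:couple} is $2N(3d-1)+\rk(\cA)$.

The underlying matrix of linear forms $T$ has size $6N$ and does not depend on $d$. Let $\cB$ be spanned by the coefficient matrices of $\left(\begin{smallmatrix}0&T\\-T\tp&0\end{smallmatrix}\right)$. At symmetric matrices, the value of $T\tp$ is the transpose of the value of $T$. So the rank doubles, as required.
\end{proof}

\section{Recognizing rank-1 spanned spaces}\label{sec:one}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
A space $\cB$ of dimension $m$ is rank-$1$ spanned if and only if there are vectors $p_i,q_i$, for $1\le i\le m$, such that each $p_iq_i\tp$ lies in $\cB$ and each given generator is a linear combination of the $p_iq_i\tp$. This is a polynomial system of polynomial size.

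For the converse, take a polynomial system. After adding variables, we may assume that it consists of affine equations and equations $z_iz_j=z_k$ in unknowns $z$. Introduce a second copy $z'$ of the unknowns, with the equations $z'_i\cdot1=1\cdot z_i$. The system can then be written as
\begin{equation}\label{eq:sys}
a_t(z')\,b_t(z)=c_t(z')\,d_t(z)\qquad(1\le t\le r),
\end{equation}
where $a_t,b_t,c_t,d_t$ are affine forms, possibly constant. Homogenize these forms with a variable $\tau$.

Index rows and columns by $0,1,\dots,2r$. Let $\cB$ consist of the matrices $M$ for which there are $\tau,z',z$ such that $M_{0,0}=\tau$ and, for all $t$,
\begin{gather*}
M_{2t-1,0}=a_t(\tau,z'),\qquad M_{2t,0}=c_t(\tau,z'),\qquad
M_{0,2t-1}=b_t(\tau,z),\qquad M_{0,2t}=d_t(\tau,z),\\
M_{2t-1,2t-1}=M_{2t,2t}.
\end{gather*}
The other entries are unrestricted. This is a linear space, and a spanning set can be read off from the definition.

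Let $\cB_0$ be the hyperplane of $\cB$ given by $M_{0,0}=0$. It is spanned by matrices of four kinds: those supported on column $0$, those supported on row $0$, the matrix units at positions $(i,j)$ with $i\neq j$ and $i,j\ge1$, and the all-ones $2\times2$ blocks on the indices $\{2t-1,2t\}$. All of these have rank at most one. So $\cB$ is rank-$1$ spanned if and only if it contains a rank-$1$ matrix with $M_{0,0}=1$.

A matrix with $M_{0,0}=1$ has rank one exactly when $M_{i,j}=M_{i,0}M_{0,j}$ for all $i,j$. For such a matrix, the conditions $M_{2t-1,2t-1}=M_{2t,2t}$ are the equations \eqref{eq:sys}. Hence $\cB$ is rank-$1$ spanned if and only if the system has a solution in $\F$.

Any set of rank-$1$ generators contains a matrix with $M_{0,0}\ne0$, and a solution can be read from row $0$ of that matrix. Finally, solvability of polynomial systems is NP-hard over every field, since the equations $z_i^2=z_i$ allow us to encode 3-SAT.
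\end{proof}

\end{document}
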